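\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{schauder}{Linear Schauder theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\oH}{\overline H}
\newcommand{\oM}{\overline M}
\newcommand{\og}{\overline g}
\newcommand{\z}{\mathfrak z}
\newcommand{\de}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\vol}{\operatorname{vol}}

\title{Volume preserving mean curvature flow between two equidistants:\\
a short proof through the slope angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a hypersurface of revolution, generated by a graph, which meets
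orthogonally two equidistant hypersurfaces of a rotationally symmetric space.
Cabezas-Rivas and Miquel proved that, under the volume preserving mean curvature
flow with this boundary condition: a) the generating curve stays a graph; b) the
flow continues unless it reaches the axis; c) if the area is small compared with
the enclosed volume, the flow exists for all time and subconverges to a
hypersurface of constant mean curvature. We give a short proof, with the same
hypotheses and the same constant. The slope angle of the generating curve solves
a parabolic Dirichlet problem whose coefficients are bounded independently of the
gradient and the curvature. From this equation, a barrier gives the gradient
estimate and an integration by parts gives the curvature estimate.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020)} 53E10, 35K59

\section{Introduction and main result}

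\subsection{Background on the volume preserving flow}

Immersions $X_t:M\to\oM$, $t\in[0,T[$, of a compact $n$-manifold into a
Riemannian manifold $(\oM,\og)$ of dimension $n+1$ move by \emph{volume
preserving mean curvature flow} when
\begin{equation}\label{flow}
\frac{\partial X_t}{\partial t}=(\oH-H)\,N,\qquad
\oH=\frac1{|M_t|}\int_{M_t}H\,d\mu .
\end{equation}
Here $M_t=X_t(M)$ has area $|M_t|$, outer unit normal $N$ and mean curvature
$H=\operatorname{div}_{M_t}N$.

Convex initial data were treated by Huisken \cite{Hu} in Euclidean space and,
under a stronger convexity assumption, by Cabezas-Rivas and Miquel \cite{CM1} in
hyperbolic space. Athanassenas \cite{A1,A2} replaced convexity by rotational
symmetry, for hypersurfaces meeting two parallel hyperplanes orthogonally.
Cabezas-Rivas and Miquel extended her results to rotationally symmetric spaces,
first between totally geodesic hypersurfaces \cite{CM2} and then between
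equidistant ones \cite{CM3}. Later work includes an anisotropic version
\cite{PZ} and a version for tubes in symmetric spaces \cite{Ko}.

This note concerns the theorem of \cite{CM3}. Equidistant hypersurfaces need not
be mirrors of the ambient space, so the boundary cannot be removed by
reflection. The proof in \cite{CM3} therefore goes through the following
estimates, where $L$ is the Weingarten map.
\begin{itemize}
\item[(1)] The gradient is bounded using Bartnik's formula for the Laplacian of
a component of $N$.
\item[(2)] The norm $|L|$ is bounded using the evolution equation of $|L|^2$, a
test function of Ecker--Huisken type with an additional weight, and a computation
of its derivative at the boundary.
\item[(3)] The norm $|\nabla L|$ is bounded by a further pair of interior and
boundary estimates, after which linear theory applies.
\end{itemize}
We replace all three steps by two short arguments on one scalar equation.

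\subsection{The ambient spaces}

Let $n\ge2$ and let $\oM$ carry the metric
\begin{equation}\label{metric}
\og=dz^2+f(z)^2\left(dr^2+h(r)^2g_{\mathbb S^{n-1}}\right).
\end{equation}
The bracket is a complete spherically symmetric metric, with $h(0)=0$ and
$h'(0)=1$. Let $\z$ be the first positive zero of $h$, with $\z=\infty$ if there
is none. The group $SO(n)$ acts isometrically on $\oM$. Its fixed set, the
\emph{axis} $\mathcal A$, consists of $\mathcal A_+=\{r=0\}$ and, when
$\z<\infty$, of $\mathcal A_-=\{r=\z\}$. The level sets of $z$ are mutually
equidistant. For instance, the pairs $(f,h)=(1,r)$, $(z,\sin r)$,
$(\cosh z,\sinh r)$ and $(\cos z,\sin r)$ give Euclidean slabs, Euclidean shells,
and slabs in hyperbolic space and in the sphere. We work in the setting of
\cite{CM3}.

\begin{quote}
{\bf Setting $\mathfrak{Eq}$.} Either $\z<\infty$ or
$\int_0^\infty h^{n-1}dr=\infty$. The function $f$ is smooth and positive on
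$[a,b]$, and $G=\{a\le z\le b\}$. The hypersurface $M$ is obtained by rotating
the graph of a smooth function $r:[a,b]\to\,]0,\z[$. It is orthogonal to
$\partial G$, and the region of $G$ between $\mathcal A_+$ and $M$ has volume $V$.
\end{quote}
The boundary condition for \eqref{flow} is
\begin{equation}\label{bc}
\partial M_t\subset\partial G,\quad\text{and $M_t$ is orthogonal to $\partial G$
along $\partial M_t$.}
\end{equation}
Solutions are smooth for $t>0$ and attain the initial datum in $C^1$. As in
\cite{CM3}, we speak of \emph{the} solution starting at $M$; by uniqueness it is
$SO(n)$-equivariant.

\subsection{Statement of the theorem}

Set
\[
m=\min_{[a,b]}f^n,\qquad F=\int_a^bf^n\,dz .
\]

\begin{theorem}[Cabezas-Rivas and Miquel \cite{CM3}]\label{main}
Let $M$ be in the setting $\mathfrak{Eq}$, and let $M_t$, $t\in[0,T[$, be the
maximal solution of \eqref{flow} and \eqref{bc} starting at $M$.
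\begin{itemize}
\item[a)] For each $t\in[0,T[$, the curve generating $M_t$ is the graph of a
function $r(\cdot,t)$ over $\mathcal A_+$.
\item[b)] If $T<\infty$, the flow becomes singular at the axis: on
$[a,b]\times[0,T[$, either $\inf r=0$, or $\z<\infty$ and $\sup r=\z$.
\item[c)] If
\begin{equation}\label{small}
|M|\le\frac mF\,\min\{V,\ \vol(G)-V\},
\end{equation}
then $T=\infty$, and for some times $t_k\to\infty$ the hypersurfaces $M_{t_k}$
converge smoothly to a hypersurface of revolution with constant mean curvature.
\end{itemize}
\end{theorem}

Part b) is stated in the precise form in which it is proved in
\cite[Section 8]{CM3}, and \eqref{small} is the condition of
\cite[Section 9]{CM3}.

Our unknown is the angle $\theta=\arctan(fr_z)$. It satisfies
\[
\theta_t=\cos^2\theta\;\theta_{zz}+\beta\,\theta_z+\gamma\cos\theta,
\qquad\theta(a,t)=\theta(b,t)=0,
\]
where $\beta$ and $\gamma$ are bounded as long as $M_t$ stays in a compact set
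disjoint from the axis. The factor $\cos\theta$ in the last term keeps $|\theta|$
away from $\pi/2$. The equation is linear in $\theta_z$, so $\int\theta_z^2\,dz$
can be estimated directly, and the Dirichlet condition removes all boundary
terms. This integral bound is enough to start linear Schauder theory, which is
the only parabolic theorem we quote.

Several ingredients are borrowed. The estimates of Section~\ref{s:bounds}, where
$\theta$ is used to bound $\oH$, are those of \cite[Section 4]{CM3} (see also
\cite{A1}). An exponential of $r$ is used as a weight in \cite[Section 5]{CM3}.
Writing a one-dimensional graph flow through the arctangent of the slope is
classical, see \cite{AW}, and so are integral curvature estimates for curves, see
\cite{GH}. The simplification lies in drawing both the gradient and the curvature
estimate from the equation for $\theta$. No result of \cite{CM3} is assumed.

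Section~\ref{s:evol} derives the evolution equations, and Section~\ref{s:bounds}
bounds $r$ and $\oH$. Part a) is proved in Section~\ref{s:graph}. The curvature
estimates of Section~\ref{s:curv} lead to part b) in Section~\ref{s:sing} and to
part c) in Section~\ref{s:conv}. The Appendix contains the routine proofs of
short time existence and higher regularity.

\section{Evolving graphs of revolution}\label{s:evol}

\subsection{Basic quantities in terms of the slope angle}

On scalar functions, the subscripts $z$ and $t$ denote partial derivatives. Let
$\omega$ be the volume of the unit sphere $\mathbb S^{n-1}$. For a graph $r(z)$,
define $\theta\in\,]-\pi/2,\pi/2[$, $\kappa(z)$ and $\eta(r)$ by
\[
\tan\theta=fr_z,\qquad\kappa=\frac{f'}f,\qquad\eta=(n-1)\frac{h'}h .
\]
With $E_r=\partial_r/f$, the metric \eqref{metric} gives
\[
N=\cos\theta\,E_r-\sin\theta\,\partial_z,\qquad
d\mu=\omega\,(fh)^{n-1}\sec\theta\,dz,
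\]
where the spherical variables have been integrated out. Condition \eqref{bc} says
that $\theta=0$ at $z=a,b$.

A variation $\phi$ of $r$ has normal speed $\phi f\cos\theta$. Hence the first
variation of area reads
\begin{equation}\label{var}
\omega\int_a^b(fh)^{n-1}\left(\eta\sec\theta\;\phi+f\sin\theta\;\phi_z\right)dz
=\omega\int_a^bHf^nh^{n-1}\phi\,dz .
\end{equation}
Integrating by parts, we find
\begin{equation}\label{H}
H=\frac\eta f\sec\theta-\frac{(f^nh^{n-1}\sin\theta)_z}{f^nh^{n-1}}
=-\cos\theta\;\theta_z-n\kappa\sin\theta+\frac\eta f\cos\theta .
\end{equation}

\subsection{Short time existence and two evolution formulae}

For graphs, \eqref{flow} is equivalent to $fr_t\cos\theta=\oH-H$. The immersions
$X_t$ are recovered from $r$ by solving $dz/dt=-(\oH-H)\sin\theta$, whose right
side vanishes at $z=a,b$. By \eqref{H}, the problem is
\begin{equation}\label{r}
fr_t=\theta_z+n\kappa\tan\theta-\frac\eta f+\oH\sec\theta,\qquad
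r_z(a,t)=r_z(b,t)=0 .
\end{equation}
The enclosed volume has derivative
$\omega\int_a^bf^nh^{n-1}r_t\,dz=\int(\oH-H)\,d\mu=0$, so it remains equal to
$V$. Taking $\phi=r_t$ in \eqref{var} gives
\begin{equation}\label{area}
\frac d{dt}|M_t|=-\int_{M_t}(H-\oH)^2\,d\mu .
\end{equation}

Let $\cC^\ell$ be the parabolic H\"older space $C^{\ell,\ell/2}$, with norm
$|\cdot|_\ell$. Thus $\cC^{1/2}$ means exponent $1/2$ in $z$ and $1/4$ in $t$.
The following standard facts are proved in the Appendix.

\begin{lemma}\label{local}
Fix $0<\rho\le\de<\z$.
\begin{itemize}
\item[(i)] Let $r_0\in C^{5/2}([a,b])$ take values in $[\rho,\de]$, with
$r_0'(a)=r_0'(b)=0$. Then \eqref{r} has a unique solution in
$\cC^{5/2}([a,b]\times[0,\tau])$ starting at $r_0$, and it is smooth for $t>0$.
The time $\tau>0$ depends only on $\og,a,b,\rho,\de$ and a bound for
$\|r_0\|_{C^{5/2}}$.
\item[(ii)] Let $r$ solve \eqref{r} for $t_0\le t<t_1\le\infty$, be locally of
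class $\cC^{5/2}$, and take values in $[\rho,\de]$. If
$|r|_{1/2}+|r_z|_{1/2}<\infty$, then for every $\delta>0$ each derivative of $r$
exists and is bounded for $t_0+\delta\le t<t_1$.
\end{itemize}
\end{lemma}

The next lemma is the main computation of the paper.

\begin{lemma}\label{key}
Let $r$ solve \eqref{r}, and put
$\cL=\partial_t-\cos^2\theta\;\partial_z^2-\beta\,\partial_z$. Then
\begin{equation}\label{L}
\cL\theta=\gamma\cos\theta,\qquad\cL r=\sigma,
\end{equation}
where
\begin{align*}
\beta&=n\kappa-\kappa\cos^2\theta+\oH\sin\theta,\\
\gamma&=\Big(n\kappa'-n\kappa^2-\frac{\eta'}{f^2}\Big)\sin\theta
+\frac{2\kappa\eta}f\cos\theta-\kappa\oH,\\
f\sigma&=\oH\cos\theta+2\kappa\sin\theta\cos\theta-\frac\eta f .
\end{align*}
\end{lemma}

\begin{proof}
Differentiate $\tan\theta=fr_z$ in $t$ and insert \eqref{r}:
\begin{align*}
\sec^2\theta\;\theta_t&=(fr_t)_z-\kappa fr_t\\
&=\theta_{zz}+\big(n\kappa\sec^2\theta-\kappa+\oH\sec\theta\tan\theta\big)\theta_z\\
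&\qquad+\Big(n\kappa'-n\kappa^2-\frac{\eta'}{f^2}\Big)\tan\theta
+\frac{2\kappa\eta}f-\kappa\oH\sec\theta .
\end{align*}
Multiplying by $\cos^2\theta$ gives the first formula. Differentiating
$\tan\theta=fr_z$ in $z$ instead, we get
\begin{equation}\label{rzz}
fr_{zz}=\sec^2\theta\;\theta_z-\kappa\tan\theta .
\end{equation}
Therefore
\begin{align*}
f\cL r&=\Big(\theta_z+n\kappa\tan\theta-\frac\eta f+\oH\sec\theta\Big)
-\big(\theta_z-\kappa\sin\theta\cos\theta\big)\\
&\qquad-\big(n\kappa\tan\theta-\kappa\sin\theta\cos\theta
+\oH\sin\theta\tan\theta\big)=f\sigma .\qedhere
\end{align*}
\end{proof}

\section{Bounds for $r$ and $|\oH|$}\label{s:bounds}

Let $U(R)=\omega\int_0^Rh^{n-1}dr$. This function is strictly increasing on
$[0,\z[$, and $U(\z)=\vol(G)/F\in\,]0,\infty]$.

\begin{proposition}\label{height}
While the generating curve is a graph,
\begin{equation}\label{osc}
\Big|U(r)-\frac VF\Big|\le\frac{|M_t|}m\le\frac{|M|}m .
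\end{equation}
In particular, $r$ is bounded above when $\z=\infty$.
\end{proposition}

\begin{proof}
Since $V=\int_a^bf^nU(r)\,dz$, the number $V/F$ lies between the minimum and the
maximum of $U(r(\cdot,t))$. Since $\sec\theta\ge f|r_z|$,
\[
|M_t|\ge\int_a^bf^n\,|\partial_zU(r)|\,dz\ge m\big(\max U(r)-\min U(r)\big).
\]
Together with \eqref{area}, this proves \eqref{osc}. If $\z=\infty$, the setting
$\mathfrak{Eq}$ gives $U(\infty)=\infty$, and the last claim follows.
\end{proof}

\begin{definition}
The solution is \emph{confined} on $[0,T'[$, where $T'\le\infty$, if on this
interval the generating curve is a graph and $\rho\le r\le\de$ for some constants
$0<\rho\le\de<\z$. No uniform bound on $r_z$ is assumed.
\end{definition}

\begin{proposition}\label{coef}
If the solution is confined on $[0,T'[$, there is a constant $K$, depending only
on $\og,a,b,\rho,\de$, such that $|\oH|,|\beta|,|\gamma|,|\sigma|\le K$ on this
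interval.
\end{proposition}

\begin{proof}
By \eqref{H}, $H\,d\mu=\omega(fh)^{n-1}(-\theta_z-n\kappa\tan\theta+\eta/f)\,dz$.
Integrate the first term by parts, using $\theta=0$ at $z=a,b$ and
$\partial_z\log(fh)^{n-1}=(n-1)\kappa+(\eta/f)\tan\theta$. The result is
\begin{equation}\label{Hbar}
\oH=\frac1{|M_t|}\int_{M_t}\Big[\kappa\big((n-1)\theta\cos\theta-n\sin\theta\big)
+\frac\eta f\big(\theta\sin\theta+\cos\theta\big)\Big]d\mu .
\end{equation}
The bracket is bounded, hence so is its average $\oH$. The other three bounds
follow from the formulae in Lemma~\ref{key}.
\end{proof}

\section{The graph property is preserved}\label{s:graph}

\begin{proposition}\label{angle}
If the solution is confined on $[0,T'[$, there is $\eps>0$ such that
$|\theta|\le\pi/2-\eps$ on this interval.
\end{proposition}

\begin{proof}
Choose first $\lambda>0$ and then $\eps>0$ so that
\[
\frac{\lambda^2}{2\max f^2}>K(1+\lambda),\qquad
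\eps e^{\lambda\de}<\min\Big\{\frac\pi4,\ \frac\pi2-\max|\theta(\cdot,0)|\Big\}.
\]
It suffices to show that $\Phi=\pm\theta+\eps e^{\lambda r}$ stays below $\pi/2$,
for either sign. This holds at $t=0$ and at $z=a,b$. If it fails somewhere, then
$\Phi$ first reaches $\pi/2$ at an interior point and a positive time. At that
point $\Phi_t\ge0$, $\Phi_z=0$ and $\Phi_{zz}\le0$, so $\cL\Phi\ge0$.

At the same point $|\theta|=\pi/2-\eps e^{\lambda r}>\pi/4$, so
$\cos\theta\le\eps e^{\lambda r}$ and $\sin^2\theta\ge1/2$. Using \eqref{L} and
$r_z^2\cos^2\theta=\sin^2\theta/f^2$, we obtain the contradiction
\[
\cL\Phi=\pm\gamma\cos\theta
+\eps e^{\lambda r}\Big(\lambda\sigma-\lambda^2\frac{\sin^2\theta}{f^2}\Big)
\le\eps e^{\lambda r}\Big(K+\lambda K-\frac{\lambda^2}{2\max f^2}\Big)<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
The generating curve is a graph exactly when $\langle N,E_r\rangle>0$ everywhere.
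This is an open condition, and it holds at $t=0$. Suppose that it first fails at
a time $T'<T$. An equivariant immersion cannot meet the axis, since it would
collapse an orbit $\mathbb S^{n-1}$ to a point. By compactness of
$M\times[0,T']$, the solution is therefore confined on $[0,T'[$.
Proposition~\ref{angle} gives $\langle N,E_r\rangle=\cos\theta\ge\sin\eps$ for
$t<T'$, and by continuity also for $t=T'$. This is a contradiction.
\end{proof}

\section{Curvature estimates}\label{s:curv}

\begin{proposition}\label{curv}
If the solution is confined on $[0,T'[$ and $0<t_0<T'$, then each derivative of
$r$ is bounded on $[a,b]\times[t_0,T'[$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(a,b)$, and let $E(t)=\|\theta_z\|^2$ and
$Y(t)=\|\theta_{zz}\|$. Both $\theta$ and $\theta_t$ vanish at $z=a,b$. Hence
\[
E=-\int_a^b\theta\,\theta_{zz}\,dz\le cY,\qquad c=\frac\pi2\sqrt{b-a}.
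\]
Moreover, by \eqref{L} and Propositions \ref{coef} and \ref{angle},
\begin{align*}
\frac12E'=-\int_a^b\theta_{zz}\,\theta_t\,dz
&=-\int_a^b\theta_{zz}\big(\cos^2\theta\;\theta_{zz}+\beta\theta_z
+\gamma\cos\theta\big)dz\\
&\le-(\sin\eps)^2\,Y^2+KY\big(\sqrt{cY}+\sqrt{b-a}\,\big).
\end{align*}
The right side is negative once $Y$ exceeds some constant $Y_0$. Thus $E'<0$
whenever $E>cY_0$, and so $E(t)\le\max\{E(t_0),cY_0\}$ for $t\ge t_0$. As
$\cos\theta\ge\sin\eps$, equations \eqref{r} and \eqref{rzz} now give
\begin{equation}\label{L2}
\|r_t\|+\|r_{zz}\|\le C\qquad\text{on }[t_0,T'[ .
\end{equation}

We convert this into H\"older bounds. The function $r_z$ is bounded by
Proposition~\ref{angle}, so by \eqref{L2} both $r$ and $r_z$ are uniformly
$\frac12$-H\"older in $z$. For $s,t\in[t_0,T'[$, let $w=r(\cdot,t)-r(\cdot,s)$.
Then $\|w\|\le C|t-s|$ and $\|w_{zz}\|\le2C$. Since $w_z=0$ at $z=a,b$, we have
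$\max w_z^2\le2\|w_z\|\|w_{zz}\|$ and $\|w_z\|^2\le\|w\|\|w_{zz}\|$. Therefore
\[
\max|w_z|^4\le4\|w\|\,\|w_{zz}\|^3\le32\,C^4|t-s| .
\]
The two graphs enclose the same volume, so $w$ has a zero, and
$\max|w|\le(b-a)\max|w_z|$. Thus $|r|_{1/2}+|r_z|_{1/2}<\infty$ on
$[a,b]\times[t_0,T'[$. Since $t_0>0$ was arbitrary, Lemma~\ref{local}\,(ii)
completes the proof.
\end{proof}

\section{The flow can only stop at the axis}\label{s:sing}

\begin{proposition}\label{extend}
If the maximal solution is confined on $[0,T[$, then $T=\infty$.
\end{proposition}

\begin{proof}
Suppose $T<\infty$. By Proposition~\ref{curv}, the functions $r(\cdot,s)$,
$s\in[T/2,T[$, are bounded in $C^{5/2}$. Lemma~\ref{local}\,(i) therefore starts a
solution from each of them, with an existence time $\tau$ independent of $s$. For
$s>T-\tau$, this solution agrees with $r$ on $[s,T[$ and extends it past $T$,
contrary to maximality.
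\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
If neither alternative in b) holds, the solution is confined on $[0,T[$. This
follows from part a), together with Proposition~\ref{height} when $\z=\infty$.
Hence $T=\infty$.
\end{proof}

\section{Small area gives long time existence and convergence}\label{s:conv}

\begin{proof}[Proof of Theorem \ref{main} c)]
We first show that the solution is confined on $[0,T[$. If the area is constant,
then $H\equiv\oH$ by \eqref{area}, so the solution is stationary and the claim is
clear. Otherwise $|M_{t_0}|=|M|-m\delta$ for some $t_0\in\,]0,T[$ and $\delta>0$.
For $t\ge t_0$, \eqref{osc} and \eqref{small} give
\[
\Big|U(r)-\frac VF\Big|\le\min\Big\{\frac VF,\ U(\z)-\frac VF\Big\}-\delta,
\]
and hence
\[
\delta\le U(r)\le\min\Big\{\frac{2V}F,\ U(\z)\Big\}-\delta .
\]
So $r$ stays in a compact subset of $]0,\z[$ for $t\ge t_0$. By continuity, the
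same holds for $t\le t_0$. The solution is thus confined, and $T=\infty$ by
Proposition~\ref{extend}.

By \eqref{area}, $\int_0^\infty\int_{M_t}(H-\oH)^2\,d\mu\,dt\le|M|$. Choose times
$t_k\to\infty$ at which the inner integral tends to zero. By
Proposition~\ref{curv} and the Arzel\`a--Ascoli theorem, a subsequence of
$r(\cdot,t_k)$ converges in $C^\infty([a,b])$ to a function with values in
$[\rho,\de]$. The hypersurface it generates satisfies $\int(H-\oH)^2\,d\mu=0$, so
it has constant mean curvature. It also meets $\partial G$ orthogonally and
encloses the volume $V$.
\end{proof}

\appendix
\section{Appendix: proof of Lemma \ref{local}}

We use the following case of \cite[Chapter IV, Theorem 5.3]{LSU}.

\begin{schauder}
Let $\ell>0$ be a non-integer, let $Q=[a,b]\times[0,\tau]$, and let
$A,B\in\cC^\ell(Q)$ with $A\ge A_0>0$. Assume one of the following:
\begin{itemize}
\item $\ell=1/2$, $y_0\in C^{5/2}([a,b])$ and $y_0'(a)=y_0'(b)=0$;
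\item $y_0=0$, and $B$ vanishes for $t$ near $0$.
\end{itemize}
Then the problem
\[
y_t=Ay_{zz}+B,\qquad y_z(a,t)=y_z(b,t)=0,\qquad y(\cdot,0)=y_0
\]
has a unique solution in $\cC^{\ell+2}(Q)$, and
$|y|_{\ell+2}\le C\big(|B|_\ell+\|y_0\|_{C^{\ell+2}}\big)$. The constant $C$
depends only on $\ell,\tau,b-a,A_0$ and a bound for $|A|_\ell$.
\end{schauder}

For $\ell=1/2$, one constant serves for all $\tau\le1$, because $A$ and $B$ can be
extended to $[0,1]$ as constants in $t$.

By \eqref{rzz}, equation \eqref{r} reads $r_t=A[r]\,r_{zz}+B[r]$, where
\[
A[r]=\frac1{1+f^2r_z^2},\qquad
B[r]=\kappa\,(n+A[r])\,r_z-\frac\eta{f^2}+\frac{\oH}f\sqrt{1+f^2r_z^2}.
\]
We take $\oH$ to be given by \eqref{Hbar}, which contains no second derivatives.
Then $A[r]$ and $B[r]$ are built from $(z,r,r_z)$ by smooth compositions,
integration in $z$, and division by the area. The area is bounded below while $r$
stays in a compact subset of $]0,\z[$. In that range, $\cC^\ell$ bounds for $r$
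and $r_z$ give $\cC^\ell$ bounds for $A[r]$ and $B[r]$, and a positive lower
bound for $A[r]$.

\medskip\noindent\emph{Proof of (ii).}
Suppose that $r$ and $r_z$ have finite $\cC^\ell$ norms on $[t_0+\delta,t_1[$ for
every $\delta>0$. This is true for $\ell=1/2$. Fix a small $\tau>0$ and a smooth
function $\chi$ that equals $0$ near $0$ and $1$ on $[\tau/2,\tau]$. On each
interval $[s,s+\tau]\subset[t_0+\delta,t_1[$, the function $y=\chi(t-s)\,r$ solves
\[
y_t=A[r]\,y_{zz}+\chi B[r]+\chi'r
\]
with zero initial and Neumann data. The linear theorem bounds $|y|_{\ell+2}$
independently of $s$. Since $\delta$ and $\tau$ are arbitrary, the supposition
holds with $\ell+1$ in place of $\ell$. Induction proves (ii).\qed

\medskip\noindent\emph{Proof of (i).}
On $[a,b]\times[0,\tau]$, with $\tau\le1$, put $\|w\|_*=|w|_{1/2}+|w_z|_{1/2}$ and
\[
\mathcal B=\big\{w:\ w(\cdot,0)=r_0,\ \
\|w-r_0\|_*\le\tfrac12\min\{\rho,\z-\de\}\big\}.
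\]
The maps $A,B:\mathcal B\to\cC^{1/2}$ are bounded and Lipschitz, and $A$ has a
positive lower bound, all uniformly in $\tau$. For $w\in\mathcal B$, let $Sw$
solve the linear problem with coefficients $A[w]$, $B[w]$ and initial value
$r_0$. Then $|Sw|_{5/2}\le C$. The difference $y=Sw-S\tilde w$ solves
\[
y_t=A[w]\,y_{zz}+(A[w]-A[\tilde w])(S\tilde w)_{zz}+B[w]-B[\tilde w]
\]
with zero data, so $|Sw-S\tilde w|_{5/2}\le C\|w-\tilde w\|_*$.

If $y\in\cC^{5/2}$, then $y$, $y_z$ and $y_{zz}$ are H\"older in $t$ with
exponents $1$, $3/4$ and $1/4$. Hence $\|y\|_*\le C\tau^{1/4}|y|_{5/2}$ whenever
$y(\cdot,0)=0$. Applying this to $Sw-r_0$ and to $Sw-S\tilde w$, we see that $S$
is a contraction of $\mathcal B$ for a small $\tau$ depending only on the stated
quantities. Its fixed point solves \eqref{r}, and it is smooth for $t>0$ by (ii).
Any other $\cC^{5/2}$ solution lies in $\mathcal B$ for a short time, so it agrees
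with the fixed point there. Repeating this argument from the last time of
agreement proves uniqueness.\qed

\end{document}
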